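\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\rev}[1]{\underline{#1}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\I}{\mathrel{I}}
\newcommand{\coind}{\mathrel{\mathsf{ci}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Realisation Theory for Reversible Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The axiomatic theory of reversible computation describes a concurrent system by its global transition system. We determine which such systems can be run by a network of components that perform and undo their joint steps locally. For every distribution of actions over components, label determinism and the square property are necessary and sufficient. Moreover, a finite system has a finite network, which erases no information and needs no growing history. With one further axiom this extends to finite systems in which some actions are irreversible, strengthening Zielonka's theorem. We also study the memory required. Unless dependence of actions is transitive, a reversible network can need exponentially more bits than the system it realises. For two components and $n$ states the worst case is exactly $n\,g(n)$ global states, where $g$ is Landau's function. Finally, the causal-consistent reversible extension of any finite network can be realised with $ht+o(t)$ bits after $t$ steps, where $h$ is the entropy of its traces. No smaller constant is possible.
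\end{abstract}

\maketitle

\section{Introduction}

A sequential computation is reversible when each of its steps is injective, so that no information is erased~\cite{Lan61,Ben73}. In a concurrent system one asks for more: a step should be undone by the components that took part in it, without consulting the others. Following Danos and Krivine~\cite{DK04}, this is usually achieved by giving each component a memory of its past.

Lanese, Phillips and Ulidowski~\cite{LPU24} isolated what such formalisms have in common. They gave axioms on labelled transition systems with independence, derived causal consistency, causal safety and causal liveness from them, and verified them for a range of calculi and languages. These axioms speak only of global states. The converse question is therefore left unanswered. Can a system satisfying the axioms be built from local reversible components, and how much must those components remember?

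For forward computation the answer is Zielonka's theorem~\cite{Zie87}: a finite deterministic system in which independent actions commute can be distributed over finite-state components. Its known proofs overwrite old information. Logging that information allows steps to be undone, but makes a finite system infinite. One might thus suspect that distribution forces either erasure or unbounded history, even on a system that needs neither.

A small example shows both the difficulty and a way around it. Let $a,b,c$ be permutations of a finite set $X$, with $ac=ca$. Site~1 performs $a$, site~2 performs $c$, and both take part in $b$. In the usual solution each site records the effect of its own actions since the last $b$, and $b$ merges and resets the two records. This is not injective. Instead, let site~2 count the number $j$ of $c$-steps modulo the order of $c$, and let site~1 hold $y=xc^{-j}$, where $x$ is the global state. Then $a$ replaces $y$ by $ya$, and $b$ replaces $y$ by $yc^jbc^{-j}$. Nothing is ever reset, but the counter may have far more than $|X|$ values. We shall see that resetting can be avoided in every architecture, and that the large counter cannot.

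Our results are as follows (see also Table~\ref{t:list}).
\begin{description}
\item[Realisation] A reversible system can be distributed if and only if it is label deterministic and has the square property. If the system is finite, so is the network. As a consequence, the pre-reversible systems of~\cite{LPU24} that are networks are characterised by two further axioms.
\item[Irreversible actions] The finite result extends to systems with both reversible and irreversible actions, and only the latter erase information. Adding such actions to the axiomatic approach is listed as future work in~\cite{LPU24}.
\item[Memory] A reversible system with $n$ states needs $O(\log n)$ bits if it is run centrally, or if it is distributed and allowed to erase. If it is distributed reversibly it needs $n^{\Theta(1)}$ bits in the worst case, unless dependence is transitive.
\item[History] Causal consistency forces a state to determine its past up to reordering of independent actions. This gives a counting bound on the size of the history. We show that local memories attain the bound, including its leading constant, with no extra synchronisation.
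\end{description}

\begin{table}[t]
\small
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Systems} & \textbf{Result} & \textbf{Proved in}\\ \hline
Reversible & realisable iff LD, SP & Thm.~\ref{thm:main}\\
Pre-reversible & a network iff CIRE, ED & Thm.~\ref{thm:prerev}\\
Finite, mixed & finitely realisable iff LD, SP, SD & Thm.~\ref{thm:mixed}\\
Reversible, $n$ states & $O(\log n)$ or $n^{\Theta(1)}$ bits & Thm.~\ref{thm:dich}\\
The same, on two sites & $n\,g(n)$ states in the worst case & Thm.~\ref{thm:two}\\
Causal-consistent extensions & $ht+o(t)$ bits, optimal & Thm.~\ref{thm:history}\\ \hline
\end{tabular}
\end{center}
\caption{Main results. LD, SP and SD are given in Definition~\ref{def:axioms}, and CIRE and ED in Section~\ref{sub:prerev}.}\label{t:list}
\end{table}

Section~\ref{sec:spec} defines specifications and networks. Sections~\ref{sec:real} and~\ref{sec:mixed} prove the realisation theorems, and Sections~\ref{sec:memory} and~\ref{sec:history} the bounds on memory. Section~\ref{sec:cases} contains two case studies, one of which shows that reversibility can force cryptographic privacy. We discuss related work in Section~\ref{sec:related} and conclude in Section~\ref{sec:concl}.

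\section{Specifications and Networks}\label{sec:spec}

We first fix which components take part in which actions. Permutations and transitions act on the right, and $\log$ is to base~$2$.

\begin{definition}[Architecture]
An \emph{architecture} consists of a set $\Loc$ of \emph{sites}, a set $\Lab=R\uplus U$ of \emph{reversible} and \emph{irreversible actions}, and a non-empty \emph{domain} $\dom(a)\subseteq\Loc$ for each action $a$. It is \emph{finite} if $\Loc$ and $\Lab$ are. The \emph{moves} $\alpha,\beta,\ldots$ are the actions and the reverses $\rev a$ of the actions $a\in R$. We put $\rev{\rev a}=a$ and $\dom(\rev a)=\dom(a)$. Two moves are \emph{independent}, written $\alpha\I\beta$, if their domains are disjoint, and \emph{dependent} otherwise.
\end{definition}

\begin{remark}\label{rem:canon}
Every irreflexive symmetric relation on $\Lab$ arises in this way. Take as sites the sets $\{a,b\}$ of unrelated actions, allowing $a=b$, and let $\dom(a)$ consist of the sites containing $a$.
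\end{remark}

\begin{definition}[Specification]
A \emph{specification} is a transition system labelled by moves, with state set $X$ and initial state $x_0$, in which every state is reachable and, for $a\in R$, we have $x\tran a y$ iff $y\tran{\rev a}x$. Two coinitial transitions are independent iff their labels are.
\end{definition}

When $U=\emptyset$, this is a labelled transition system with independence (LTSI) which is coinitial label-generated in the sense of~\cite[Section~6]{LPU24}.

\begin{definition}[Axioms]\label{def:axioms}
A specification is \emph{admissible} if it satisfies:
\begin{description}
\item[Label determinism (LD)] if $x\tran\alpha y$ and $x\tran\alpha z$ then $y=z$;
\item[Square property (SP)] if $x\tran\alpha y$, $x\tran\beta z$ and $\alpha\I\beta$, then $y\tran\beta w$ and $z\tran\alpha w$ for some $w$;
\item[Sideways diamond (SD)] if $x\tran u y\tran\beta w$ with $u\in U$ and $u\I\beta$, then $\beta$ is enabled at $x$.
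\end{description}
\end{definition}

Under LD each move is a partial function $x\mapsto x\alpha$. Equations between partial functions include equality of their domains of definition. Note that SD is vacuous if $U=\emptyset$.

\begin{lemma}\label{lem:comm}
In an admissible specification, let $\alpha\I\beta$ and let $x\alpha$ be defined. Then $x\beta$ is defined iff $x\alpha\beta$ is, and in that case $x\alpha\beta=x\beta\alpha$.
\end{lemma}
\begin{proof}
If $x\beta$ is defined, use SP and LD. Suppose that $x\alpha\beta$ is defined. If $\alpha\in U$, use SD. Otherwise apply SP to $\rev\alpha$ and $\beta$ at $x\alpha$.
\end{proof}

\begin{definition}[Network]
A \emph{network} consists of a set $S_p$ of \emph{local states} for each site $p$, an initial \emph{global state} in $\prod_p S_p$, and for each action $a$ a partial function $\delta_a$ from $\prod_{p\in\dom(a)}S_p$ to itself. For $a\in R$ we require $\delta_a$ to be injective, and put $\delta_{\rev a}=\delta_a^{-1}$. A move $\alpha$ applies $\delta_\alpha$ to the sites in $\dom(\alpha)$, if it is defined there, and leaves the other sites unchanged. The network is \emph{finite} if the architecture and all $S_p$ are finite, and \emph{reversible} if $U=\emptyset$.
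\end{definition}

The reachable global states of a network form a specification. Finite networks with $R=\emptyset$ are Zielonka's deterministic asynchronous automata.

\begin{definition}[Realisation]
A \emph{covering} is a map $\pi$ between the states of two specifications that preserves the initial state and, for all $y$ and $\alpha$, sends the $\alpha$-successors of $y$ bijectively to the $\alpha$-successors of $\pi(y)$. A network \emph{realises} $\mc L$ if its specification has a covering to $\mc L$.
\end{definition}

Thus a realisation offers exactly the forward and backward moves of the specification, with no silent steps and no additional participants. Coverings are surjective and closed under composition.

\begin{proposition}\label{prop:nec}
Every realisable specification is admissible.
\end{proposition}
\begin{proof}
A network satisfies LD because each $\delta_\alpha$ is a function. It satisfies SP and SD because independent moves read and write disjoint sets of sites. All three axioms pass to the image of a covering.
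\end{proof}

\section{Realisation of Reversible Systems}\label{sec:real}

We prove the converse of Proposition~\ref{prop:nec} for $U=\emptyset$ in two steps. We first express each move by permutations, and then distribute the permutations using cosets.

\subsection{Permutation presentations}

\begin{definition}\label{def:pres}
A \emph{permutation presentation} of a specification satisfying LD consists of a set $\hat X\supseteq X$, a group $\Gamma_a\le\Sym(\hat X)$ for each action $a$, and for each move $\alpha$ with underlying action $a$ a partial function $f_\alpha$ from $\hat X$ to $\Gamma_a$, its \emph{selector}, such that:
\begin{itemize}
\item[(P1)] if $a\I b$ then the elements of $\Gamma_a$ commute with those of $\Gamma_b$;
\item[(P2)] if $\alpha\I b$ and $\gamma\in\Gamma_b$ then $f_\alpha(x\gamma)=f_\alpha(x)$ for all $x\in\hat X$;
\item[(P3)] $x\alpha=xf_\alpha(x)$ for all $x\in X$;
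\item[(P4)] if $a\in R$, $x\in X$ and $xa$ is defined, then $f_{\rev a}(xa)=f_a(x)^{-1}$.
\end{itemize}
\end{definition}

The extra states in $\hat X$, and the last part of the next lemma, will be needed in Section~\ref{sec:mixed}.

\begin{lemma}\label{lem:perm}
An admissible specification has groups $\Gamma_a\le\Sym(X)$ and selectors $f_a,f_{\rev a}$, for $a\in R$, that satisfy \textup{(P1)--(P4)} among themselves. Moreover, let $\beta$ be any move independent of $a\in R$. Then the partial function $\beta$ commutes with every element of $\Gamma_a$, and $\beta$-transitions preserve the values of $f_a$ and $f_{\rev a}$.
\end{lemma}
\begin{proof}
For $a\in R$ write $a^{-1}$ for $\rev a$, and let
\[
N_a(x)=\{m\in\Z: xa^m\text{ is defined}\}.
\]
This is an interval containing $0$, and $N_a(xa)=N_a(x)-1$. Colour a transition $x\tran a xa$ by the parity of $\min N_a(x)$ if this exists, failing that by the parity of $\max N_a(x)$, and by $*$ if $N_a(x)=\Z$.

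For $i=0,1$, the $a$-transitions of colour $i$ have no endpoints in common. Let $\gamma_{a,i}$ exchange the two ends of each of them and fix all other states. Let $\gamma_{a,*}$ send $x$ to $xa$ if $N_a(x)=\Z$, and fix $x$ otherwise. Let $\Gamma_a$ be generated by these three permutations. If $x\tran a xa$ has colour $i$, put $f_a(x)=\gamma_{a,i}$ and $f_{\rev a}(xa)=\gamma_{a,i}^{-1}$. Then (P3) and (P4) hold. Both $f_a(x)$ and $f_{\rev a}(x)$ depend only on $N_a(x)$. Each generator sends $x$ to $xa^e$, where $e\in\{-1,0,1\}$ depends only on $N_a(x)$.

Let $\beta\I a$. By Lemma~\ref{lem:comm} and induction on $|m|$, for $m\in N_a(x)$ the move $\beta$ is enabled at $x$ iff it is enabled at $xa^m$. In the same way, if it is enabled then $N_a(x\beta)=N_a(x)$ and $xa^m\beta=x\beta a^m$. This proves the last part of the lemma.

If $b\in R$ and $b\I a$, it follows that the generators of $\Gamma_b$ preserve $N_a$, which gives (P2). Likewise those of $\Gamma_a$ preserve $N_b$. For generators $\gamma$ of $\Gamma_a$ and $\eta$ of $\Gamma_b$ we therefore have $x\gamma\eta=xa^eb^{e'}=xb^{e'}a^e=x\eta\gamma$, which gives (P1).
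\end{proof}

\subsection{From presentations to networks}

Fix a presentation. For $\gamma\in\Gamma_a$, let $\langle a,\gamma\rangle$ be the element of the group $\prod_{J\subseteq\Loc}\Sym(\hat X)$ with coordinates
\[
\langle a,\gamma\rangle_J=
\begin{cases}\gamma&\text{if }\dom(a)\cap J=\emptyset,\\ 1&\text{otherwise.}\end{cases}
\]
Coordinate $J$ thus records the effect of the steps in which no site of $J$ takes part. Let $Q$ be the group generated by all the $\langle a,\gamma\rangle$. For $K\subseteq\Loc$, let $H_K$ be generated by those with $\dom(a)\cap K=\emptyset$, and write $H_p$ for $H_{\{p\}}$. The next argument uses commuting retractions, as in Minasyan's work on right-angled Artin groups~\cite[Section~4]{Min12}.

\begin{lemma}[Intersection Lemma]\label{lem:inter}
If $K\neq\emptyset$ then $\bigcap_{p\in K}H_p=H_K$.
\end{lemma}
\begin{proof}
One inclusion is clear. The formula $\rho_p(q)_J=q_{J\cup\{p\}}$ defines an endomorphism $\rho_p$ of the product group. It fixes $\langle a,\gamma\rangle$ if $p\notin\dom(a)$ and sends it to $1$ otherwise. In particular it fixes $H_p$ pointwise.

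Write $q\in\bigcap_{p\in K}H_p$ as a finite product of generators. Choose finitely many sites $p_1,\ldots,p_m\in K$ such that every factor whose domain meets $K$ has some $p_i$ in its domain. The composite of $\rho_{p_1},\ldots,\rho_{p_m}$ fixes $q$, deletes all these factors and fixes the others. Hence $q\in H_K$.
\end{proof}

\begin{proposition}\label{prop:coset}
A specification with a permutation presentation is realisable. If $|\hat X|=n$ and $|\Loc|=k$ are finite, then the network has at most $(n!)^{2^k}$ reachable global states, and at most as many local states at each site.
\end{proposition}
\begin{proof}
Let $S_p$ be the set of cosets $qH_p$ with $q\in Q$. Put
\[
s(q)=(qH_p)_{p\in\Loc}\qquad\text{and}\qquad x(q)=x_0q_\emptyset .
\]
The initial state is $s(1)$. Since $H_\Loc$ is trivial, $s$ is injective by Lemma~\ref{lem:inter}.

Call $q$ \emph{valid} if $x(q)\in X$. Let $\alpha$ be a move with underlying action $a$ and domain $D$. If $q$ is valid and $\gamma=f_\alpha(x(q))$ is defined, put $q\alpha=q\langle a,\gamma\rangle$. By (P3), $x(q\alpha)=x(q)\alpha$, so $q\alpha$ is valid. For all such $q$ we set
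\[
\delta_\alpha\bigl(s(q)|_D\bigr)=s(q\alpha)|_D ,
\]
and we leave $\delta_\alpha$ undefined elsewhere.

To see that this is consistent, let $q,q'$ be valid with $s(q)|_D=s(q')|_D$. By Lemma~\ref{lem:inter}, $q'=qh$ with $h\in H_D$. So $h$ is a product of generators belonging to actions independent of $a$. By (P2), $f_\alpha(x(q'))=f_\alpha(x(q))$. If this common value $\gamma$ is defined, then $h$ commutes with $\langle a,\gamma\rangle$ by (P1). Hence $q'\alpha=(q\alpha)h$, and $s(q'\alpha)|_D=s(q\alpha)|_D$. This also shows that, for valid $q$, the function $\delta_\alpha$ is defined at $s(q)|_D$ exactly when $x(q)\alpha$ is defined.

For $a\in R$, (P4) gives $qa\rev a=q$ whenever $qa$ is defined, and $q\rev aa=q$ whenever $q\rev a$ is defined. So $\delta_a$ and $\delta_{\rev a}$ are mutually inverse, and we have a network.

If $p\notin D$ then $\langle a,\gamma\rangle\in H_p$, so $s(q)$ and $s(q\alpha)$ agree at $p$. The move $\alpha$ therefore takes $s(q)$ to $s(q\alpha)$. Every reachable state is thus $s(q)$ for a unique valid $q$, and $s(q)\mapsto x(q)$ is a covering. Finally, $|Q|\le(n!)^{2^k}$.
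\end{proof}

\begin{theorem}[Reversible realisation]\label{thm:main}
Let $U=\emptyset$. A specification is realised by a reversible network iff it satisfies LD and SP. If it has $n$ states and the architecture is finite with $k$ sites, then the network can be taken to be finite, with at most $(n!)^{2^k}$ reachable states.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{prop:nec}, Lemma~\ref{lem:perm} and Proposition~\ref{prop:coset}.
\end{proof}

\subsection{Pre-reversible LTSIs}\label{sub:prerev}

We can now treat the LTSIs of~\cite{LPU24}, where independence is an irreflexive symmetric relation on transitions and no architecture is given. We recall what we need from Sections~3--5 of that paper.

An LTSI is \emph{pre-reversible} if it satisfies SP, distinct coinitial backward transitions are independent (BTI), there is no infinite backward path (WF), and independence propagates around the corners of a square (PCI). It then satisfies \emph{causal consistency} (CC): coinitial and cofinal paths differ only by swaps of independent transitions and by inserting or cancelling a transition followed by its reverse. It also satisfies LD for backward transitions (BLD).

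\emph{Events} are the classes obtained by identifying opposite sides of squares of independent transitions. We write $e\coind e'$ if $e$ and $e'$ contain coinitial independent transitions. In a pre-reversible LTSI this relation is irreflexive and is preserved by reversing either event. Two further axioms, neither of which follows from pre-reversibility, are:
\begin{description}
\item[Coinitial independence respects events (CIRE)] coinitial transitions whose events are related by $\coind$ are independent;
\item[Event determinism (ED)] coinitial forward transitions in the same event are equal.
\end{description}

Say that an LTSI \emph{is a network} if, up to isomorphism, it is obtained from the specification of a reversible network by renaming actions, with no transitions merged and with the same independence on coinitial transitions.

\begin{theorem}\label{thm:prerev}
A connected pre-reversible LTSI is a network iff it satisfies CIRE and ED.
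\end{theorem}
\begin{proof}
Assume CIRE and ED. Relabel each transition by its event, choose any initial state, and apply Remark~\ref{rem:canon} to $\coind$ on forward events. By CIRE, independence of coinitial transitions is unchanged. The resulting specification satisfies SP by the definition of events, and LD by ED and BLD. By Theorem~\ref{thm:main} it has a realisation, with covering $\pi$. Suppose that $\pi(y)=\pi(y')$. Paths from the initial state to $y$ and $y'$ project to coinitial and cofinal paths, to which CC applies. Swaps and cancellations do not change the endpoint of the lifted path. Hence $y=y'$, and $\pi$ is an isomorphism.

Conversely, let the LTSI be a network, and take a square of independent transitions. At one corner both outgoing transitions are backward, and they are independent by PCI. In the network they extend to a square whose opposite sides carry the same network action. By BLD this is the given square. So all transitions of an event carry the same network move, and CIRE and ED follow.
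\end{proof}

\section{Irreversible Actions}\label{sec:mixed}

We now allow both kinds of action. We use Zielonka's theorem in the following standard form. A language is \emph{trace-closed} if it is closed under exchanging adjacent independent actions, and a \emph{run} is a sequence of actions enabled from the initial state.

\begin{theorem}[\cite{Zie87}; for (2) see \cite{MS97,GGMW10,ADGS13}]\label{thm:Z}
Consider a finite architecture with $R=\emptyset$ and a regular trace-closed language $L$.
\begin{enumerate}
\item Some finite network with total functions $\delta_a$ accepts $L$ by a set of global states.
\item Suppose also that $L$ is non-empty and prefix-closed, and that $wa,wb\in L$ and $a\I b$ imply $wab\in L$. Then $L$ is the set of runs of a finite network.
\end{enumerate}
\end{theorem}

It follows that, when $R=\emptyset$, a finite admissible specification has a finite realisation. Indeed, by Lemma~\ref{lem:comm} we may apply (2) to its set of runs and (1) to each language $\{w:x_0w=x\}$. We then take the sitewise product of these networks.

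\begin{theorem}[Mixed realisation]\label{thm:mixed}
Over a finite architecture, a finite specification is realised by a finite network iff it satisfies LD, SP and SD.
\end{theorem}

The idea is to write the current state as $xg$, where the permutation $g$ collects all the reversible moves. An irreversible action $u$ then acts on $x$ as $gug^{-1}$. There are finitely many such conjugates, and we apply Zielonka's theorem to them over an auxiliary architecture. The resulting network has the wrong sites, but it supplies a permutation presentation.

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. Let $\mc L$ be finite and admissible, and take $\Gamma_a$ and $f_\alpha$ from Lemma~\ref{lem:perm}. Let $G\le\Sym(X)$ be generated by all $\Gamma_b$ with $b\in R$. For any action $a$, let $G_a$ be generated by those $\Gamma_b$ with $b\I a$.

\emph{The auxiliary specification.} A \emph{frame} is a pair $\theta(a,g)=(a,gG_a)$ with $a\in\Lab$ and $g\in G$. Two frames are independent if they can be written as $\theta(a,g)$ and $\theta(b,g)$ with the same $g$ and with $a\I b$. Remark~\ref{rem:canon} gives each frame a domain in a finite set of auxiliary sites. We define the following irreversible actions on $X$, each having the domain of its frame.
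\begin{itemize}
\item For $u\in U$, the frame $\theta(u,g)$ is an action, acting as $gug^{-1}$.
\item For $a\in R$, $\alpha\in\{a,\rev a\}$ and $\gamma\in\Gamma_a$, the \emph{test} $(\theta(a,g),\alpha,\gamma)$ is enabled at $x$ iff $f_\alpha(xg)=\gamma$, and leaves $x$ unchanged.
\end{itemize}
By Lemma~\ref{lem:perm}, $G_u$ commutes with $u$ and $G_a$ preserves $f_\alpha$. So these definitions do not depend on the representative $g$.

Two independent auxiliary actions have a common representative $g$. In terms of $y=xg$, each is an action in $U$ or a test on some $f_\alpha(y)$, and their underlying actions are independent. By Lemmas~\ref{lem:comm} and~\ref{lem:perm}, neither changes whether the other is enabled, and they commute. The part of this system reachable from $x_0$ is therefore admissible. Let $\mc Z$ be a finite network realising it, with covering $\varphi$ and initial state $z_0$. Let $Z$ be the set of all global states of $\mc Z$, reachable or not.

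\emph{Groups and selectors.} Put $\hat X=Z\times G$. For $a\in R$, let $\Gamma'_a$ be $\Gamma_a$, acting by $(z,g)\gamma=(z,g\gamma)$. For $\alpha\in\{a,\rev a\}$, let $f'_\alpha(z,g)$ be the unique $\gamma$ such that $\mc Z$ enables the test $(\theta(a,g),\alpha,\gamma)$ at $z$. It is undefined if there is not exactly one such $\gamma$.

For $u\in U$, consider families $\sigma$ that assign to each frame $\theta$ of $u$ a permutation $\sigma_\theta$ of the joint local states of $\mc Z$ on $\dom(\theta)$. They form a group $\Gamma'_u$, acting by
\[
(z,g)\sigma=(z\sigma_{\theta(u,g)},\,g).
\]
Let $\theta=\theta(u,g)$. We define $f'_u(z,g)$ iff $\mc Z$ enables $\theta$ at $z$. Its component at $\theta$ is then the transposition of $z|_{\dom(\theta)}$ with its image under $\delta_\theta$, or the identity if these are equal. Its other components are identities.

Let $a\I b$. Every element of $\Gamma'_b$, applied to $(z,g)$, preserves both the frame $\theta(a,g)$ and the restriction of $z$ to the domain of that frame. For $b\in R$ this holds because $\Gamma_b\le G_a$. For $b\in U$ it holds because $\theta(a,g)$ and $\theta(b,g)$ have disjoint domains. The selectors for $a$ depend only on these two data, so (P2) holds.

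For (P1) there are three cases. Two reversible actions are covered by Lemma~\ref{lem:perm}. If $a\in U$ and $b\in R$, then $\Gamma'_b$ changes neither $z$ nor $\theta(a,g)$, and $\Gamma'_a$ does not change $g$. If both are irreversible, the two groups fix $g$ and act on disjoint parts of $z$.

\emph{The covering.} Suppose that $z$ is reachable in $\mc Z$. Define
\[
\pi(z,g)=\varphi(z)g\qquad\text{and}\qquad (z,g)\alpha=(z,g)f'_\alpha(z,g).
\]
If $\alpha$ is reversible, then $f'_\alpha(z,g)=f_\alpha(\pi(z,g))$ because $\varphi$ is a covering. Hence $\pi((z,g)\alpha)=\pi(z,g)\alpha$. Moreover (P4) for $f$ gives (P4) for $f'$, and the moves $\alpha$ and $\rev\alpha$ undo each other.

If $u\in U$, then $(z,g)u$ is defined iff $\varphi(z)gu$ is. In that case it equals $(z',g)$, where $z'$ is the $\theta(u,g)$-successor of $z$. Thus $z'$ is reachable, and
\[
\pi(z',g)=\varphi(z)gug^{-1}g=\pi(z,g)u.
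\]

So the pairs reachable from $(z_0,1)$ form a specification which covers $\mc L$, and which has a permutation presentation on the finite set $\hat X$. By Proposition~\ref{prop:coset} a finite network realises it, and hence realises $\mc L$.
\end{proof}

\section{The Memory of Reversible Networks}\label{sec:memory}

Fix a finite architecture with $k$ sites and $U=\emptyset$. Let $M(n)$ be the least number such that every admissible specification with $n$ states has a realisation with at most $M(n)$ reachable global states. Landau's function $g(n)$ is the largest order of a permutation of $n$ points, that is, the largest least common multiple of positive integers with sum at most $n$. It satisfies $\ln g(n)\sim\sqrt{n\ln n}$~\cite{Lan03}.

\subsection{A dichotomy}

\begin{theorem}\label{thm:dich}
If dependence is transitive on $\Lab$, then $M(n)\le n^{|\Lab|}$. Otherwise
\[
n\,g(n)\le M(n)\le(n!)^{2^k}.
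\]
\end{theorem}
\begin{proof}
Suppose that dependence is transitive, with classes $C_1,\ldots,C_m$. Distinct classes use disjoint sets of sites. Let $X_i$ consist of the states $x_0w_i$, where $w_i$ is a sequence of moves from $C_i$. By Lemma~\ref{lem:comm}, $x_0w_1\cdots w_m$ is defined and does not depend on the order of the factors. Putting $w_i$ first shows that it depends on $w_i$ only through $x_0w_i$, and that it enables the same moves from $C_i$ as $x_0w_i$. So $X_1\times\cdots\times X_m$ covers the specification, and it suffices to realise each $X_i$.

Identify $X_i$ with a cyclic group, with $x_0$ as zero. For each $a\in C_i$ keep a counter in this group, initially zero, with a copy at every site of $\dom(a)$. The represented state is the sum $x$ of the counters. The sites of any $b\in C_i$ together hold all the counters. When the copies they hold agree and $xb$ is defined, $\delta_b$ changes the counter of $b$ so that the sum becomes $xb$. This is injective, and its inverse realises $\rev b$. In total at most $n^{|\Lab|}$ states are reachable.

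Now suppose that $b$ is dependent on $a$ and on $c$, while $a\I c$. The upper bound is Theorem~\ref{thm:main}. For the lower bound, let both $a$ and $c$ act on $n$ states as one permutation $\tau$ of order $g(n)$. Let $b$ act as an $n$-cycle, and let no other action be enabled. This specification is admissible.

Take a realisation with finitely many reachable states. The moves $a,b,c$ permute these states. Because of $b$, all fibres of the covering have the same size $d$. Fix a cycle of $\tau$, of length $\ell$, and a global state $y$ above it. Let $r$ and $s$ be the periods of $y$ under $a$ and $c$; both are multiples of $\ell$. Since $a$ and $c$ act on disjoint sets of sites, the states $ya^ic^j$ with $0\le i<r$ and $0\le j<s$ are distinct. They form the orbit of $y$ under $a$ and $c$. Exactly $rs/\ell$ of them lie above each state of the cycle, and this number is a multiple of $\ell$. Summing over orbits shows that $\ell$ divides $d$. This holds for every cycle, so $g(n)$ divides $d$, and there are $nd\ge n\,g(n)$ reachable states.
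\end{proof}

In the second case the number of bits lies between $\Omega(\sqrt{n\log n})$ and $O(n\log n)$. If instead $a$ and $\rev a$ may be implemented as unrelated irreversible actions, polynomially many states suffice~\cite{GGMW10}. The exponential cost is therefore due to asking for distribution and reversibility together.

\begin{remark}
The lower bound does not rely on requiring a covering. Add an action $b'$ with the domain of $b$, looping at a single state, and take any finite reversible network with the same forward runs. Its forward-reachable states are permuted by $a,b,c$. Each determines the state of the specification, through the sequences $b^jb'$ that it enables. The same count then applies.
\end{remark}

\subsection{Two sites}

\begin{theorem}\label{thm:two}
If there are two sites and dependence is not transitive, then $M(n)=n\,g(n)$.
\end{theorem}
\begin{proof}
Only the upper bound remains. Use Lemma~\ref{lem:perm}, and let $\Gamma^i$ be generated by the $\Gamma_a$ with $\dom(a)=\{i\}$. The groups $\Gamma^1$ and $\Gamma^2$ commute. In each orbit $W$ of $\Gamma^1\times\Gamma^2$ on $X$ choose a point $x_W$, and put $A_W=x_W\Gamma^1$ and $B_W=x_W\Gamma^2$. The map
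\[
A_W\times B_W\to W,\qquad (x_W\gamma,x_W\eta)\mapsto x_W\gamma\eta
\]
is well defined and equivariant. Its fibres therefore have a common size $d_W=|A_W||B_W|/|W|\le|W|$. The least common multiple $d$ of the $d_W$ is at most $g(n)$. Let $Y$ be the disjoint union, over all $W$, of $d/d_W$ copies of $A_W\times B_W$. Then $Y$ maps onto $X$ with all fibres of size $d$.

Site~1 stores the name of the copy and the first coordinate, and site~2 stores the name and the second coordinate. A move local to one site acts on that site's coordinate as in the specification. By (P1)--(P3), this has the required enabledness and effect on the image in $X$. For a joint action $b$, choose for every transition $x\tran b xb$ a bijection between the two fibres, and let $\delta_b$ be their union. It is injective, and its inverse realises $\rev b$. Starting from any point above $x_0$, we obtain a realisation with at most $nd$ reachable states.
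\end{proof}

\section{The History Needed for Causal Consistency}\label{sec:history}

We turn to the usual task of causal-consistent reversibility, which is to make a forward system reversible by recording its past. Fix a finite network $\mc F$ with $k$ sites and $R=\emptyset$. By Section~\ref{sec:mixed}, we could equally start from a finite admissible specification. The \emph{trace} $[w]$ of a run is its class under exchanges of adjacent independent actions.

\begin{definition}[Causal-consistent extension, cf.~\cite{BL16}]
The specification $\mc H(\mc F)$ has the same sites, actions and domains as $\mc F$, but all its actions are reversible. Its states are the traces of the runs of $\mc F$, its initial state is the empty trace, and $[w]\tran a[wa]$ whenever $wa$ is a run.
\end{definition}

We use two basic facts about traces~\cite{DR95}. Concatenation is cancellative. Also, $[w]$ has the form $[va]$ iff, for each $p\in\dom(a)$, the last action of $w$ involving $p$ is $a$.

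Let $T(t)$ be the number of traces of runs of length at most $t$. Their lexicographically least representatives form a regular language~\cite{AK79}. Hence
\[
\log T(t)=ht+O(\log t)
\]
for some $h\ge0$, which we call the \emph{entropy} of $\mc F$. When local states are binary strings, the \emph{memory} of a global state is the sum of their lengths. Implied constants below depend only on $\mc F$.

\subsection{The protocol}

A site sees too little of a run to compress its own log at rate $h$. We therefore cut the run into blocks, and move all the records of a block to one site. Records travel only during steps that the system performs anyway. They are moved and never copied, which is what allows the protocol to be undone.

Order the sites, and call the local states of $\mc F$ \emph{control states}. A \emph{stamp} is a pair $(c,q)$ of a positive integer, its \emph{clock}, and a site, its \emph{collector}. Stamps are ordered lexicographically. A \emph{record} consists of:
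\begin{itemize}
\item an \emph{author} $p_0$ and a stamp;
\item a \emph{body}, which is a list of pairs of an action and a control state;
\item a \emph{route} $(a_1,p_1)\cdots(a_m,p_m)$, with $p_{i-1},p_i\in\dom(a_i)$;
\item a \emph{diary}, which is a list of at most $m+1$ integers.
\end{itemize}
A record with empty diary is \emph{open} and is held by its author. A record whose diary has length $i+1$ is \emph{closed}, has made $i$ \emph{hops}, and is held by $p_i$. It is \emph{delivered} if $i=m$.

Each site holds a control state, a counter and a set of records, exactly one of which is open. Initially site $p$ has its initial control state, counter $0$, and one record, with stamp $(1,p)$ and all lists empty. An action $a$ is enabled as in $\mc F$. Its participants, the sites in $\dom(a)$, perform the following as one step.
\begin{enumerate}
\item[(a)] Each participant $p$ increments its counter and makes a bid. Let its open record have stamp $(c,q)$. It bids $(c+1,p)$ if the body has length $c$, and $(c,q)$ otherwise. The highest bid $\sigma$ is the \emph{stamp of the step}. Let $r$ be the least site that made this bid. Let $\rho$ be the route of the open record of $r$ if that record has stamp $\sigma$, and the empty route otherwise.
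\item[(b)] Each participant $p$ whose open record does not have stamp $\sigma$ closes it, by writing its counter in the diary. It opens a new record with stamp $\sigma$ and empty body. The route is empty if $p=r$, and is $(a,r)\rho$ otherwise.
\item[(c)] Each participant appends $a$ and its control state to the body of its open record. The control states are then updated as in $\mc F$.
\item[(d)] Each closed record whose next hop has the form $(a,p')$ is handed to $p'$, which appends its counter to the diary. A record makes at most one hop in a step.
\end{enumerate}

\begin{lemma}\label{lem:inv}
After any run of length $t$ the following hold.
\begin{enumerate}
\item The successive records of an author have strictly increasing stamps. A body with clock $c$ has length at most $c$.
\item For a record with stamp $\sigma$, the sites $p_0,\ldots,p_m$ are distinct and $p_m$ is the collector. Each of them has authored a record with stamp $\sigma$, and $p_{i-1}$ opened it during an $a_i$-step with stamp $\sigma$.
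\item All clocks are at most $1+\sqrt{2t}$.
\item The number of undelivered records is $O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A bid is at least the bidder's current stamp, and is greater if the body is full.

(2) Use induction on the run. If $r$ opens a new record, it is the collector of $\sigma$ and its route is empty. Every other new route extends that of $r$ by a site which had no earlier record with stamp $\sigma$.

(3) Clock $c+1$ can appear only after $c$ steps with clock $c$. So the largest clock $C$ satisfies $C(C-1)/2\le t$.

(4) By (2), routes have length less than $k$. So there are $O(1)$ choices of author and route. Fix one, with a route of length $m$. Let $R_1,\ldots,R_N$ be the corresponding records, with stamps $\sigma_1<\cdots<\sigma_N$. All but the last are closed, which settles the case $m=0$.

For $m\ge1$, let $e_{j,i}$ be the $a_i$-step with stamp $\sigma_j$ given by (2). We claim that, for $1\le i\le m$ and $j+i\le N$, the record $R_j$ has made at least $i$ hops by the end of $e_{j+i,i}$. The step $e_{j+1,1}$ opens $R_{j+1}$. So $R_j$ is closed before its phase (d), which moves $R_j$ unless it has already moved. For the induction, $e_{j+i,i}$ and $e_{j+i+1,i+1}$ both involve $p_i$. The second has the greater stamp, so it comes later. It moves $R_j$ if that record is still at $p_i$. This proves the claim, so all but the last $m$ records are delivered.
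\end{proof}

\begin{lemma}\label{lem:undo}
The protocol defines a reversible network realising $\mc H(\mc F)$.
\end{lemma}
\begin{proof}
Each step reads and writes only its participants. So the global state $s(w)$ after a run $w$ depends only on $[w]$. Define $\delta_a$ only on the tuples $s(w)|_{\dom(a)}$ for which $wa$ is a run. As these tuples contain the control states, $a$ is enabled at $s(w)$ iff $wa$ is a run.

The participants can recover their old states from their new ones. A record held by a participant was moved in phase (d) iff its diary has length at least two and ends with the holder's present counter. Return each such record to the previous site of its route and delete that entry. Undo (c) using the last entries of the open bodies. A participant changed records in (b) iff it now holds a record whose diary consists of its present counter alone. If so, discard the open record and reopen that one. Finally, decrement the counters. Hence $\delta_a$ is injective, and $\rev a$ takes $s(wa)$ to $s(w)$.

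Conversely, suppose that $\rev a$ is enabled at $s(w)$. Then the open body of every site in $\dom(a)$ ends with $a$, so $[w]=[va]$ for some $v$. Thus the moves at $s(w)$ are exactly those at $[w]$. Undoing steps until none is left recovers $[w]$ from $s(w)$. So $s(w)\mapsto[w]$ is well defined and is a covering.
\end{proof}

\subsection{The optimal rate}

\begin{theorem}\label{thm:history}
Some reversible network realises $\mc H(\mc F)$ with memory at most $ht+O(\sqrt t\log t)$ at every trace of length $t$. Every realisation has memory at least $ht-O(\log t)$ at some trace of length at most $t$.
\end{theorem}
\begin{proof}
At most $(m+1)^k2^m$ global states have memory at most $m$. Distinct traces need distinct global states, which gives the lower bound.

For the upper bound we encode the local states of the protocol by self-delimiting strings. Control states, counters and all parts of records except bodies are written out directly. By Lemma~\ref{lem:inv}(1) and~(3) there are $O(\sqrt t)$ records, so this takes $O(\sqrt t\log t)$ bits.

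For each stamp, a site writes the bodies it holds with that stamp in the shortest available way among the following two forms, marked by a flag.
\begin{itemize}
\item It lists them literally.
\item It gives a reachable global state $z$ of $\mc F$ and the trace of a sequence $v$ enabled at $z$. This form is available if the body with author $p$ lists exactly the steps of $v$ involving $p$, each with the preceding control state of $p$.
\end{itemize}
The encoding is injective and depends only on the local state. Let $N$ be the number of global states of $\mc F$. Prefixing a fixed run to $z$ and using cancellativity shows that there are at most $T(|v|+N)$ choices of $[v]$ for given $z$ and $|v|$. So the second form takes $h|v|+O(\log(|v|+2))$ bits.

Along a run, the stamps of the steps involving any one site do not decrease. A stable sort by stamps therefore exchanges only independent steps. It yields an equivalent run in which the steps with stamp $\sigma$ form a factor $v_\sigma$, and $\sum_\sigma|v_\sigma|=t$. If all records with stamp $\sigma$ are delivered, they are all held by its collector, and the second form is available with $v=v_\sigma$. These stamps cost at most $ht+O(\sqrt t\log t)$ bits in total. By Lemma~\ref{lem:inv}(4) only $O(1)$ stamps remain. Each has at most $k$ bodies, of length $O(\sqrt t)$, and these may be listed literally.
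\end{proof}

\section{Case Studies}\label{sec:cases}

\subsection{Pairwise interaction}
Take $k\ge3$ sites with one action for each pair of sites, always enabled. If every site logs its partners, a step costs $2\log(k-1)$ bits. The generating function of the traces is $1/\sum_j(-1)^jm_jz^j$, where $m_j$ counts the matchings with $j$ edges in the complete graph on the sites~\cite{CF69}. The zeros of the denominator have modulus at least $1/(4(k-2))$~\cite{HL72}. Hence $h\le\log(k-2)+2$. For large $k$, Theorem~\ref{thm:history} therefore saves about half of the history.

\subsection{Privacy on a ring}
Take four sites and four reversible actions $a,b,c,d$, with domains $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ and $\{4,1\}$. Let $F\colon\Z_m\times\Z_m\to\{0,1\}$ be any function, and take $\Z_m\times\Z_m$ as the state set. Let $a$ and $c$ increment the first and second coordinates. Let $b$ be a permutation whose cycles are the level sets of $F$, and let $d$ be a loop at each state where $F=1$. Then LD and SP hold, so a finite realisation exists.

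\begin{proposition}
Take any finite realisation, and choose $y$ uniformly among its reachable states above $(0,0)$. For $0\le i,j<m$, consider the state of site~$1$ in $ya^i$ together with the state of site~$4$ in $yc^j$. This pair determines $F(i,j)$, and its distribution depends only on $F(i,j)$.
\end{proposition}
\begin{proof}
The pair consists of the states of sites 1 and 4 in $ya^ic^j$, which is uniform on the fibre above $(i,j)$. It determines whether $d$ is enabled. The powers of $b$ give bijections between all fibres in a level set, and they leave sites 1 and 4 unchanged.
\end{proof}

Regard $y$ as randomness shared by two parties with inputs $i$ and $j$. The proposition says that \emph{every} finite reversible realisation is a perfectly private simultaneous messages protocol for $F$, in the sense of Feige, Kilian and Naor~\cite{FKN94}. This suggests why constructions in which sites pass on all they know are ill suited to reversibility.

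\section{Related Work}\label{sec:related}

The closest earlier result to Theorems~\ref{thm:main} and~\ref{thm:mixed} is Zielonka's theorem~\cite{Zie87}. Later work has simplified and improved it~\cite{MS97,GGMW10}, added guarantees such as freedom from dead ends~\cite{ADGS13}, and treated special architectures~\cite{LMP26}. We know of no earlier version that preserves reversibility. Theorem~\ref{thm:main} does not use Zielonka's theorem. Theorem~\ref{thm:mixed} contains it as the case $R=\emptyset$, but uses it in the proof.

Our group-theoretic tools have precedents. Completing partial injections to commuting permutations, as in Lemma~\ref{lem:perm}, is a variant of the canonical completion of Haglund and Wise~\cite{HW08}. Finite quotients compatible with commuting retractions appear in~\cite{Min12}. Chalopin and Chepoi~\cite{CC19} relate special cube complexes to the forward unfoldings of finite safe Petri nets. Their correspondence places no requirement on backward firing.

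General constructions of causal-consistent extensions are given in~\cite{BL16,LM20}, and both work by adding history. Theorem~\ref{thm:prerev} is close in spirit to the correspondences between reversible transition systems, event structures and occurrence nets in~\cite{PU07,MMPPU20}, from the first of which we take ED and the name of SD. Those results concern acyclic behaviour, whereas the difficulty in Theorem~\ref{thm:main} lies in keeping a cyclic system finite. Recent work on the axioms studies how independence determines causality and conflict~\cite{ACPU26}.

Lienhardt et al.~\cite{LLMS12} give a reversible abstract machine with linear space overhead, and show that this order of growth is needed. Theorem~\ref{thm:history} identifies the optimal constant for finite networks. Savari~\cite{Sav04} studies compression of traces by a central encoder, and Xu~\cite{Xu26} applies rate-distortion methods to reversible logging. Our stamps are a variant of Lamport's clocks~\cite{Lam78}, and returning records along the path of a stamp follows the pattern of echo algorithms~\cite{Cha82}. Finally, Theorem~\ref{thm:dich} contrasts with sequential computation, where reversibility costs only a constant factor in space if extra time is allowed~\cite{LMT00}.

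\section{Conclusion and Future Work}\label{sec:concl}

Label determinism and the square property characterise the behaviour of reversible networks. Distributing a finite reversible system never forces erasure or unbounded history, although it can force exponentially more memory. When history is required for causal consistency, distribution does not increase its rate.

Several quantitative questions remain. For three or more sites we have not closed the gap between $\sqrt{n\log n}$ and $n\log n$ bits. We have not optimised the size of the network in Theorem~\ref{thm:mixed}, nor the error term and the local running time in Theorem~\ref{thm:history}. It would also be useful to extend the history bound to calculi in which components are created dynamically.

\begin{thebibliography}{99}
\small
\bibitem{ADGS13} S.~Akshay, I.~Dinca, B.~Genest and A.~Stefanescu. Implementing realistic asynchronous automata. In \emph{FSTTCS}, 2013.
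\bibitem{AK79} A.~V. Anisimov and D.~E. Knuth. Inhomogeneous sorting. \emph{Int. J. Comput. Inf. Sci.} 8, 1979.
\bibitem{ACPU26} C.~Aubert, G.~Cecilia, I.~Phillips and I.~Ulidowski. Concurrency, causality and conflict via independence in reversible calculi. arXiv:2609.19495, 2026.
\bibitem{Ben73} C.~H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Dev.} 17, 1973.
\bibitem{BL16} A.~Bernadet and I.~Lanese. A modular formalization of reversibility for concurrent models and languages. In \emph{ICE}, 2016. arXiv:1608.03325.
\bibitem{CF69} P.~Cartier and D.~Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Springer, 1969.
\bibitem{CC19} J.~Chalopin and V.~Chepoi. 1-safe Petri nets and special cube complexes: equivalence and applications. \emph{ACM Trans. Comput. Log.} 20, 2019.
\bibitem{Cha82} E.~J.~H. Chang. Echo algorithms: depth parallel operations on general graphs. \emph{IEEE Trans. Softw. Eng.} 8, 1982.
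\bibitem{DK04} V.~Danos and J.~Krivine. Reversible communicating systems. In \emph{CONCUR}, 2004.
\bibitem{DR95} V.~Diekert and G.~Rozenberg, editors. \emph{The Book of Traces}. World Scientific, 1995.
\bibitem{FKN94} U.~Feige, J.~Kilian and M.~Naor. A minimal model for secure computation. In \emph{STOC}, 1994.
\bibitem{GGMW10} B.~Genest, H.~Gimbert, A.~Muscholl and I.~Walukiewicz. Optimal Zielonka-type construction of deterministic asynchronous automata. In \emph{ICALP}, 2010.
\bibitem{HW08} F.~Haglund and D.~T. Wise. Special cube complexes. \emph{Geom. Funct. Anal.} 17, 2008.
\bibitem{HL72} O.~J. Heilmann and E.~H. Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.} 25, 1972.
\bibitem{Lam78} L.~Lamport. Time, clocks, and the ordering of events in a distributed system. \emph{Commun. ACM} 21, 1978.
\bibitem{Lan03} E.~Landau. \"Uber die Maximalordnung der Permutationen gegebenen Grades. \emph{Arch. Math. Phys.} (3) 5, 1903.
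\bibitem{Lan61} R.~Landauer. Irreversibility and heat generation in the computing process. \emph{IBM J. Res. Dev.} 5, 1961.
\bibitem{LM20} I.~Lanese and D.~Medi\'c. A general approach to derive uncontrolled reversible semantics. In \emph{CONCUR}, 2020.
\bibitem{LPU24} I.~Lanese, I.~Phillips and I.~Ulidowski. An axiomatic theory for reversible computation. \emph{ACM Trans. Comput. Log.} 25, 2024. arXiv:2307.13360.
\bibitem{LMT00} K.-J. Lange, P.~McKenzie and A.~Tapp. Reversible space equals deterministic space. \emph{J. Comput. Syst. Sci.} 60, 2000.
\bibitem{LMP26} M.~Lehaut, A.~Muscholl and N.~Piterman. From trees to tree-like: distribution and synthesis for asynchronous automata. arXiv:2601.14078, 2026.
\bibitem{LLMS12} M.~Lienhardt, I.~Lanese, C.~A. Mezzina and J.-B. Stefani. A reversible abstract machine and its space overhead. In \emph{FMOODS/FORTE}, 2012.
\bibitem{MMPPU20} H.~Melgratti, C.~A. Mezzina, I.~Phillips, G.~M. Pinna and I.~Ulidowski. Reversible occurrence nets and causal reversible prime event structures. In \emph{RC}, 2020.
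\bibitem{Min12} A.~Minasyan. Hereditary conjugacy separability of right angled Artin groups and its applications. \emph{Groups Geom. Dyn.} 6, 2012. arXiv:0905.1282.
\bibitem{MS97} M.~Mukund and M.~Sohoni. Keeping track of the latest gossip in a distributed system. \emph{Distrib. Comput.} 10, 1997.
\bibitem{PU07} I.~Phillips and I.~Ulidowski. Reversibility and models for concurrency. \emph{Electron. Notes Theor. Comput. Sci.} 192, 2007.
\bibitem{Sav04} S.~A. Savari. Compression of words over a partially commutative alphabet. \emph{IEEE Trans. Inf. Theory} 50, 2004.
\bibitem{Xu26} J.~Xu. Closure-preserving rate-distortion for reversible logging. arXiv:2606.16592, 2026.
\bibitem{Zie87} W.~Zielonka. Notes on finite asynchronous automata. \emph{RAIRO Theor. Inform. Appl.} 21, 1987.
\end{thebibliography}

\end{document}
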